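# Isoheight lines of correlated landscapes do not form a continuous family of SLE curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the zero isoheight lines of Gaussian landscapes with Hurst exponent $-1<H<0$ are Markovian and converge to $\mathrm{SLE}_\kappa$, with $\kappa$ varying continuously with $H$. We prove two obstructions, neither of which depends on the behaviour of the lines near the boundary. If the closed lines have the spatial Markov property in a scaling limit, then lines in disjoint regions are independent, and the only possible SLE parameters are those of uncorrelated percolation. Without the Markov assumption, a single line can agree with $\mathrm{SLE}_\kappa$ in an interior window only if $\kappa$ belongs to the discrete unitary series. The same holds for pairs of accessible perimeters.

---

The isoheight lines of a long-range correlated landscape are fractal curves whose geometry depends on the Hurst exponent $H$. Posé, Schrenk, Araújo and Herrmann [1] reported numerically that, for $-1\le H\le0$, their accessible perimeters are compatible with Schramm–Loewner Evolution (SLE), with $\kappa$ rising from $8/3$ to $4$. De Castro et al. [2] reported the same for the lines themselves, with $\kappa$ falling from $6$ to $4$. Formulas for the dependence on $H$ were proposed in [2,3], and the SLE picture was questioned on numerical grounds in [4]. We know of no published proof for or against it when $-1<H<0$.

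An $\mathrm{SLE}_\kappa$ curve is a Loewner chain driven by $\sqrt\kappa$ times a Brownian motion [5]. We take $0<\kappa<8$. Two disjoint arcs $A,A'$ of such a curve interact through the factor $e^{(c/2)\Lambda(A,A')}$, where
$$c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}\le 1\tag{1}$$
is the central charge and $\Lambda(A,A')$ is the Brownian loop measure [6] of the loops meeting both. If one fixed landscape gave chordal SLE in every domain, locality would force $\kappa=6$ [7]. That argument only tests the artificial boundary. It would apply equally to the Gaussian free field, whose lines are locally $\mathrm{SLE}_4$ [8]. Our results concern the bulk.

We use the infinite-volume version of the landscapes of [1]. Thus $h$ is the centred stationary Gaussian field on the triangular lattice with spectrum $S(q)=|q|^{-2(H+1)}$ on the Brillouin zone, where $-1<H<0$. The lattice is drawn with mesh $\delta$. Let $\theta z=-\bar z$ be the reflection in the imaginary axis $\ell$, taken to be a lattice symmetry. For an observable $F$, put $\theta F(h)=F(h\circ\theta)$.

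The isoheight lines are the dual paths separating positive from negative sites. Each closed line is recorded with its orientation and its accessible perimeter, the outer boundary obtained by closing its fjords of lattice width. In a symmetric Jordan domain $D$, mark two mirror-image boundary points and declare one boundary arc positive and the other negative. This produces a spanning line $\gamma$.

A *scaling limit* is a limit in law along a sequence $\delta\to0$, for the uniform distance between curves up to reparametrization. Closed lines converge as a point process, with finitely many lines of diameter above any threshold in each bounded set.

We call a scaling limit of the closed lines *Markovian* if every disc $U$ is surrounded by an annulus $V$, with disjoint closures, such that:

- the event $G$ that some line contained in $V$ winds around $U$ has positive probability;
- on $G$, given the lines contained in $V$, the lines contained in $U$ are independent of those beyond $V$.

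In words, a closed line screens its inside from its outside. For $f\in C^1_c(\mathbb C)$, write $h^f(x)=h(x)+\delta^{-H}f(\delta x)$. This shift has the size of the macroscopic fluctuations of $h$.

**Theorem 1.** *If a scaling limit of the closed lines is Markovian, then (i) every $h^f$ has the same scaling limit as $h$, and (ii) the lines contained in disjoint compact sets are independent.*

We next define what it means to be $\mathrm{SLE}_\kappa$ *in the bulk*. Identify $D$ with the upper half-plane $\mathbb H$ by a conformal map that commutes with $\theta$ and sends the marked points to $\pm1$. The conditions below need only hold for one pair of concentric discs $O\Subset O'\Subset\mathbb H$ centred on $\ell$.

*Spanning line.* Let $\gamma^-$ and $\gamma^+$ be the two ends of $\gamma$, followed from $-1$ and $1$ until they reach $\overline O$. Let $\mathbb Q$ be the law obtained by keeping these ends and joining their tips by chordal $\mathrm{SLE}_\kappa$ in the remaining domain. We require a set $\mathcal I$ of initial segments, all contained in one compact set left of $\ell$, with $\mathbb P(\gamma^-\in\mathcal I)>0$ and the following property. On $\{\gamma^-\in\mathcal I,\ \gamma^+\in\theta\mathcal I\}$, continue both ends until they leave $O'$ or come within distance $d$ of $\ell$. Then their joint law has a density $\rho$ with respect to $\mathbb Q$, and
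$$\sup|\log\rho|=o(1/d)\qquad(d\to0).\tag{2}$$

*Closed lines or perimeters.* Consider the expected-number measure of pairs of loops in $O$ that lie on opposite sides of $\ell$, at distance at least $d$ from it. For each fixed lower bound on the diameters, we require a density satisfying (2) with respect to the two-loop SLE measure $e^{(c/2)\Lambda(\eta,\eta')}\mu(d\eta)\mu(d\eta')$ [9]. Here $\mu$ is the $\mathrm{SLE}_\kappa$ loop measure in $\mathbb H$ [10].

Exact SLE has $\rho=1$. Condition (2) also allows any density bounded above and below, or any power-law divergence as the two arcs approach each other.

**Theorem 2.** *(a) If the spanning line, the closed lines or their accessible perimeters are $\mathrm{SLE}_\kappa$ in the bulk, then*
$$\kappa=4,\qquad \kappa=\frac{4m}{m+1}\qquad\text{or}\qquad\kappa=\frac{4(m+1)}{m}\qquad(m=2,3,\dots).$$
*(b) If the closed lines or their perimeters are $\mathrm{SLE}_\kappa$ in the bulk and the limit is Markovian, then $c=0$, so $\kappa\in\{8/3,6\}$.*

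The proofs use reflection positivity [11], antilocality of fractional Laplacians [12], and the classification of unitary Virasoro representations [13]. That reflection positivity should imply unitarity is classical in physics. So is the expectation that long-range models have no local stress tensor [14]. Representing the stress tensor by small boundary slits goes back to [15], and Le Jan [16] recently studied reflection positivity for loop-soup occupation fields.

**Gaussian estimates.** Call two laws *close* if their total variation distance tends to zero with $\delta$.

**Lemma 1.**

*(a) For $f,f'$ supported in a fixed disc, the total variation distance between $h^f$ and $h^{f'}$ is at most $C\|f-f'\|_{C^1}$, uniformly in $\delta$.*

*(b) Let $B_1,B_2$ be disjoint compact sets. There is a series $\zeta=\sum_jN_j\zeta_j$ such that, for every $f$, the restrictions of $h^{f+\zeta}$ to $B_1$ and $B_2$ are close to independent. Here the $N_j$ are independent standard Gaussians, independent of $h$. The $\zeta_j$ are supported in a fixed disc, and $\sum_j\|\zeta_j\|_{C^1}<\infty$.*

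*(c) Let $B$ be compact and left of $\ell$. The pair $(h|_B,(h\circ\theta)|_B)$ is close to*
$$\big(\delta^{-H}Y(\delta\,\cdot)+Z,\ \ \delta^{-H}Y(\delta\,\cdot)+Z'\big),$$
*each component of which has exactly the law of $h|_B$. Here $Y$ is a Gaussian field on the left half-plane with covariance $a_H|z-\theta w|^{2H}$, $a_H>0$, and $Z,Z'$ are i.i.d. and independent of $Y$.*

*Proof.* Put $f_\delta=\delta^{-H}f(\delta\,\cdot)$. By Hölder's inequality, its squared Cameron–Martin norm is
$$C\int|q|^{2+2H}|\hat f_\delta|^2\le C\Big(\sum f_\delta^2\Big)^{-H}\Big(\sum|\nabla f_\delta|^2\Big)^{1+H}\le C\|f\|_{C^1}^2 .$$
This gives (a).

Split $S$ by a smooth cutoff near $q=0$. The singular part has Fourier transform $a_H|x|^{2H}$, up to a rapidly decreasing term. The remainder is periodic and Lipschitz. Hence
$$\mathbb E[h(0)h(x)]=a_H|x|^{2H}+e(x),\qquad \sum_{x\ne0}|x|^2e(x)^2<\infty .$$
Between two disjoint compact sets, the matrix $e(x-y)$ therefore has squared Hilbert–Schmidt norm at most
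$$C\delta^{-2}\sum_{|x|\ge 1/(C\delta)}e(x)^2\longrightarrow0 .$$
Since $S$ is bounded below, all our covariance matrices dominate a fixed multiple of the identity. Deleting $e$ from the off-diagonal blocks thus leaves a positive definite matrix for small $\delta$. By the Gaussian relative entropy formula and Pinsker's inequality, it gives a close law.

For (b), extend $a_H|z-w|^{2H}$ from $B_1\times B_2$ to a smooth periodic function. Its Fourier series can be written $\sum_jp_j(z)q_j(w)$, with real $p_j,q_j$ of summable $C^1$ norms. Take $\zeta_j=\chi_1p_j-\chi_2q_j$, where the cutoffs $\chi_i$ equal one on $B_i$ and have disjoint supports. Adding $\zeta$ cancels the power-law part of the cross-covariance and leaves only $e$.

For (c), note that on the left half-plane
$$(-z-\bar w)^H=\frac1{\Gamma(-H)}\int_0^\infty t^{-H-1}e^{tz}\,\overline{e^{tw}}\,dt$$
is a positive semidefinite (PSD) kernel. So is its squared modulus $|z-\theta w|^{2H}$, and hence $Y$ exists. After deleting $e$, the covariance of the pair is a positive definite block matrix $\begin{pmatrix}\mathsf C&\mathsf B\\ \mathsf B&\mathsf C\end{pmatrix}$, where $\mathsf B$ is the covariance of $\delta^{-H}Y(\delta\,\cdot)$. Give $Z$ the covariance $\mathsf C-\mathsf B$. ∎

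By (c), every scaling limit is reflection positive:
$$\mathbb E[F\,\theta F]\ge(\mathbb EF)^2\tag{3}$$
for bounded $F$ determined by the closed lines in a compact set left of $\ell$, or by $\gamma$ stopped at positive distance from $\ell$. For continuous $F$ this is convergence in law, the stopping map being almost surely continuous for all but countably many distances. Approximation in $L^2$ gives measurable $F$. By truncation, any matrix $\mathbb E[F_i\,\theta F_j]$ with $F_i\ge0$ and finite entries is PSD.

**Markov property.** We prove Theorem 1 in three steps. By stationarity, we may assume that $U$ and $V$ lie in a closed disc $B$ left of $\ell$. Let $F$, with values in $[0,1]$, be a continuous function of the lines contained in a compact subset of $U$.

*Step 1: screening gives a null observable.* Let $p$ be the conditional expectation of $F$ given the lines in $V$, and put $v=(F-p)1_G$. The observable $\theta v$ depends on lines beyond $V$, so the Markov property gives $\mathbb E[v\,\theta v]=0$.

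Approximate $1_G$ and $p1_G$ in $L^2$ by continuous functions of the lines in $V$, and take a diagonal sequence. We obtain lattice observables $u_\delta,w_\delta\in[0,1]$, depending only on the signs in $V$, such that
$$v_\delta=Fu_\delta-w_\delta,\qquad \mathbb E[v_\delta\,\theta v_\delta]\to0,\qquad \mathbb Eu_\delta\to\mathbb P(G)>0 .$$

*Step 2: the null observable has vanishing mean under every shift.* We claim that
$$\mathbb E[v_\delta(h^f)]\to0\qquad\text{for all }f\in C_c^1.\tag{4}$$
By Lemma 1(c), $\mathbb E[v_\delta\mid Y]\to0$ in $L^2$. Suppose first that $f$ agrees on $B$ with a finite linear combination of functions $|\cdot-w|^{2H}$, with $w$ right of $\ell$. Such an $f$ is a Cameron–Martin shift of $Y$, so (4) follows from Cauchy–Schwarz.

By Lemma 1(a), it remains to show that these combinations are dense in $C^1(B')$, for a slightly larger closed disc $B'$ left of $\ell$. Let a continuous functional $\varphi$ annihilate them. Then $w\mapsto\varphi(|\cdot-w|^{2H})$ vanishes right of $\ell$, and by analyticity it vanishes everywhere outside $B'$. For large $|w|$,
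$$\varphi(|\cdot-w|^{2H})=|w|^{2H}\sum_{j,k\ge0}(-1)^{j+k}\binom Hj\binom Hk\frac{\varphi(z^j\bar z^k)}{w^j\bar w^k}.\tag{5}$$
No binomial coefficient vanishes when $-1<H<0$. So $\varphi$ annihilates all polynomials, and $\varphi=0$. The Hahn–Banach theorem now proves (4).

*Step 3: removing the screen.* By Lemma 1(a), every subsequence has a further subsequence along which $\Phi(f)=\lim\mathbb E[F(h^f)]$ exists for all $f$. The function $\Phi$ is continuous and depends only on $f|_U$.

Take $\zeta$ from Lemma 1(b) for the sets $\overline U,\overline V$. For $f$ vanishing on $V$, apply (4) to $f+\zeta$ and average over $\zeta$. This gives
$$\mathbb E[\Phi(f+\zeta)]\;\mathbb E[u_\delta(h^\zeta)]-\mathbb E[w_\delta(h^\zeta)]\to0 .$$
The norm $\|\zeta\|_{C^1}$ is arbitrarily small with positive probability. Lemma 1(a) therefore gives $\liminf\mathbb E[u_\delta(h^\zeta)]>0$. Hence $\mathbb E\Phi(f+\zeta)$ equals one constant $\Phi_0$ for all such $f$. Since $\Phi$ only depends on $f|_U$, this holds for every $f$.

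Replace $f$ by $f+\sum t_j\zeta_j$, with finitely many $t_j\neq0$. The Cameron–Martin formula gives
$$\mathbb E\Big[\big(\Phi(f+\zeta)-\Phi_0\big)\,e^{\sum t_jN_j}\Big]=0 .$$
These exponentials are total in $L^2$, so $\Phi(f+\zeta)=\Phi_0$ almost surely. By continuity, and because $\zeta$ can be small, $\Phi(f)=\Phi_0$. This proves (i).

For (ii), let $F_1,F_2$ be continuous functions of the lines in disjoint compact sets, and take $\zeta$ from Lemma 1(b) for those sets. By (i), the expectations of $F_1$, $F_2$ and $F_1F_2$ change by $o(1)$ when $h$ is replaced by $h^\zeta$. Under $h^\zeta$ the two observables are asymptotically independent. ∎

**Two arcs near a mirror.** To prove Theorem 2 we apply (3) to lines that run along $\ell$ and carry many small decorations. Repeating the decorations will overcome the error allowed in (2).

We use two standard facts about $\Lambda$ [6,17]. In a domain with non-polar boundary, it is finite for closed sets at positive distance, one of which is bounded. By the Beurling estimate, it is continuous under Hausdorff convergence to disjoint nondegenerate continua. A subscript indicates the domain, which is $\mathbb H$ by default.

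A *pattern* is a finite, possibly empty, union of disjoint smooth arcs in the strip $\Sigma=\{|\mathrm{Re}\,z|<1\}$. Each arc is attached at one end to the left side of $\Sigma$ and stays left of $\ell$. Fix patterns $P_1,\dots,P_k$, and $R\ge4$ such that they lie in $|\mathrm{Im}\,z|<R/4$.

Let $iy$ be the centre of $O$. Fix $\epsilon$ so small that $O$ has radius above $4\epsilon$, that $O'\subset\{|z|<1/\epsilon\}$, and that all segments in $\mathcal I$ lie in $\{\mathrm{Re}\,z\le-3\epsilon,\ |z|\le1/\epsilon\}$. For small $r$, let $A_0$ be the broken line through
$$iy-2\epsilon,\qquad iy-r,\qquad z_*=iy+i\epsilon-r .$$
Put $n=\lfloor\epsilon/(Rr)\rfloor-1$. For $X\in\{1,\dots,k\}^n$, define
$$A_X=A_0\cup\bigcup_{m=1}^n\big(iy+imRr+rP_{X_m}\big).$$
These sets stay at distance of order $r$ from $\ell$.

**Lemma 2.** *Under any hypothesis of Theorem 2(a), there are observables $F_X\ge0$ such that $M_{XX'}=\mathbb E[F_X\,\theta F_{X'}]$ is PSD and, uniformly in $X,X'$ as $r\to0$,*
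$$\log M_{XX'}=\tfrac c2\Lambda(A_X,\theta A_{X'})+o(1/r).\tag{6}$$

*Proof for closed lines or perimeters.* Let $\mathcal N_X$ be a small Hausdorff ball around $A_X$. It contains Jordan curves, and $0<\mu(\mathcal N_X)<\infty$ by the Markov property of $\mu$ and the support theorem for SLE [10,18]. Let $F_X$ be the number of loops in $\mathcal N_X$, divided by $\mu(\mathcal N_X)$. For small enough balls, (6) follows from (2) and the continuity of $\Lambda$. Positivity is (3).

*Proof for the spanning line.* Choose a simple path that follows $A_0$ but goes closely around each attached arc. Extend it backwards by a straight segment to the tip of $\gamma^-$. Let $E_X$ be the event that $\gamma^-\in\mathcal I$ and that the continuation comes within $\tau$ of $z_*$ before leaving the $\tau$-neighbourhood of this path. We stop the curve at that moment.

Let $K^\pm$ be the hulls of $\gamma^\pm$. Let $p_X(\gamma^-)$ be the probability of $E_X$ for an $\mathrm{SLE}_\kappa$ from the tip to $\infty$ in $\mathbb H\setminus K^-$. It is positive by the support theorem [18]. Put $F_X=1_{E_X}/p_X$.

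For disjoint hulls $K_1,K_2$ with marked tips, let $g_K$ denote the normalized Loewner map. Put $W_j=g_{K_j}(\text{tip})$, $\phi_j=g_{K_1\cup K_2}\circ g_{K_j}^{-1}$, and
$$\mathcal Z(K_1,K_2)=\left[\frac{\phi_1'(W_1)\,\phi_2'(W_2)}{(\phi_2(W_2)-\phi_1(W_1))^2}\right]^{\frac{6-\kappa}{2\kappa}}e^{\frac c2\Lambda(K_1,K_2)}.\tag{7}$$
We use the two-ended description of SLE, a consequence of reversibility [19] and conformal restriction [7,20]. Under $\mathbb Q$, given $\gamma^\pm$, the two continuations stopped in disjoint regions have density $\mathcal Z(K_1,K_2)/\mathcal Z(K^-,K^+)$. The reference law is that of independent $\mathrm{SLE}_\kappa$ curves aimed at $\infty$ in $\mathbb H\setminus K^-$ and in $\mathbb H\setminus K^+$.

The factors $p_X$ cancel the probabilities of $E_X$ under this reference law. Also, $\mathbb P(\gamma^-\in\mathcal I,\gamma^+\in\theta\mathcal I)>0$ by (3). In view of (2), it suffices to estimate $\mathcal Z$ on $E_X\cap\theta E_{X'}$.

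Let $Q=\{z\in\overline{\mathbb H}:\mathrm{Re}\,z\le-\epsilon,\ |z|\le1/\epsilon\}$. If the path is close enough to $A_X$ and $\tau$ is small, then $K_1\cup Q$ is as Hausdorff-close to $A_X\cup Q$ as we wish. Adding $Q$ and $\theta Q$ changes $\Lambda$ by at most $2\Lambda(Q,\{\mathrm{Re}\,z\ge0\})<\infty$. Hence
$$\Lambda(K_1,K_2)=\Lambda(A_X,\theta A_{X'})+O(1).$$

For the bracket in (7), consider the boundary arc of $K_1$ from its tip to its right end on $\mathbb R$. Let $\Delta$ be the length of its image under $g_{K_1\cup K_2}$. The vertical ray from $z_*$, joined to the tip, is a crosscut of $\mathbb H\setminus K_1$ with $\ell$ on its right. So a Brownian motion from $iy+i\epsilon-ir$ that moves left across $A_0$ exits through this arc. The harmonic measure of the arc from that point is therefore bounded below.

A Harnack chain of $O(\log(1/r))$ discs along $\ell$, up to $10i/\epsilon$, now gives $\Delta\ge r^C$. Thus
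$$r^C\le\phi_2(W_2)-\phi_1(W_1)\le C .$$
Moreover $\phi_1^{-1}(w)=w+\int\nu(dx)/(x-w)$, where $\nu$ is a positive measure of bounded mass carried by the image of $\partial K_2$. That image is at distance at least $\Delta$ from $\phi_1(W_1)$, so
$$1\le1/\phi_1'(W_1)\le1+C/\Delta^2 .$$
The same holds for $\phi_2$. The logarithm of the bracket is therefore $O(\log(1/r))$.

Finally, the same estimates with the interval $[-\epsilon,\epsilon]$ in place of the arc give $\log\mathcal Z(K^-,K^+)=O(1)$. This proves (6), and positivity is again (3). ∎

**Loop interaction.** Put $\lambda_{ij}=\Lambda_\Sigma(P_i,\theta P_j)$. Inclusion–exclusion gives
$$\begin{aligned}\Lambda(A_X,\theta A_{X'})={}&\Lambda(A_X,\theta A_0)+\Lambda(A_0,\theta A_{X'})-\Lambda(A_0,\theta A_0)\\&+\Lambda_{\mathbb H\setminus(A_0\cup\theta A_0)}(A_X,\theta A_{X'}).\end{aligned}$$

Let $\varepsilon(R)$ be the mass of the planar loops that meet $\bigcup_iP_i$, avoid the two segments $\pm1+i[-R/2,R/2]$, and leave the rectangle between them. These sets of loops have finite mass and decrease to the empty set. So $\varepsilon(R)\to0$ as $R\to\infty$.

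In each of the $n$ cells, a loop counted by the last term either stays in the rescaled rectangle or is counted by $\varepsilon(R)$. The same is true of the loops counted by $\lambda_{ij}$. Since $n\asymp1/r$, equation (6) becomes
$$\Big|\log M_{XX'}-u(X)-u(X')-\frac c2\sum_{m=1}^n\lambda_{X_mX'_m}\Big|\le|c|\,n\,\varepsilon(R)+o(n)\tag{8}$$
for a suitable function $u$.

*Proof of Theorem 2(b).* By Theorem 1, $M_{XX'}=\mathbb EF_X\,\mathbb EF_{X'}$. Take $P_1$ to be one arc and $P_2$ empty, and let $X,X'$ be the two constant sequences. Then (8) gives
$$0=\log\frac{M_{XX}M_{X'X'}}{M_{XX'}^2}=\frac c2\,n\lambda_{11}+O(n\varepsilon(R))+o(n).$$
Divide by $n$, let $r\to0$, and then let $R\to\infty$. Since $\lambda_{11}>0$, we get $c=0$. ∎

For part (a) we extract the positivity of a single cell.

**Lemma 3.** *The matrix $\mathsf K_{ij}=e^{(c/2)\lambda_{ij}}$ is PSD.*

*Proof.* Dividing $M_{XX'}$ by $e^{u(X)+u(X')}$ preserves positivity. By (8), for every $\alpha>0$ there are $n$ and a PSD matrix whose entries are within a factor $e^{\alpha n}$ of those of $\mathsf K^{\otimes n}$.

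Normalize this matrix to a probability measure $\mathsf m$ on pairs $(X,X')$, and normalize $\mathsf K$ to a probability measure $\pi$. The relative entropy of $\mathsf m$ with respect to $\pi^{\otimes n}$ is at most $2\alpha n$. By superadditivity, some marginal $\mathsf m_m$, the law of $(X_m,X'_m)$, has relative entropy at most $2\alpha$ with respect to $\pi$. This marginal is PSD, because
$$\sum_{i,j}t_it_j\,\mathsf m_m(i,j)=\sum_{X,X'}t_{X_m}t_{X'_m}\,\mathsf m(X,X')\ge0 .$$
By Pinsker's inequality, $\pi$ is a limit of PSD matrices. ∎

**Unitarity.** Map $\Sigma$ conformally onto $\mathbb H$ so that its left side becomes $(-1,1)$ and $\theta$ becomes $z\mapsto1/\bar z$. We take as patterns unions of small vertical slits at distinct nonzero points of $(-1,1)$. A slit at $x$ of half-plane capacity $t$ has a mirror image at $1/x$ of capacity $tx^{-4}(1+o(1))$.

For a set $J$ of at least two small slits, at distinct points $z_j$ and with capacities $t_j$, let $\Lambda_J$ be the mass of the loops meeting all of them. As the slits shrink,
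$$\Lambda_J\sim\prod_{j\in J}t_j\sum_{\sigma\text{ cyclic}}\ \prod_{j\in J}(z_j-z_{\sigma(j)})^{-2},\tag{9}$$
where $\sigma$ runs over the permutations of $J$ with a single cycle.

To see this, put $u_j(z)=\mathrm{Im}\,z/|z-z_j|^2$. By the bubble decomposition [6], $\Lambda_J$ is asymptotic to $t_1$ times the mass of the bubbles at $z_1$ that meet all the other slits. That mass is
$$\lim_{s\to0}s^{-1}\,\mathbb E_{z_1+is}\big[u_1(B_T);\ \text{all are met before leaving }\mathbb H\big],$$
where $B$ is Brownian motion and $T$ is the time at which the last slit is met.

Near $z_j$ we have $u_k(z)\sim\mathrm{Im}\,z/(z_j-z_k)^2$. From a distant point $z$, the expectation of $\mathrm{Im}\,B$ at the first hit of slit $j$ is asymptotic to $t_ju_j(z)$ [17]. Apply the strong Markov property at the successive first hits. Avoiding the slits not yet visited changes each factor by $1+o(1)$. Each order of visits gives one cyclic permutation, which proves (9).

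Now define
$$w(J)=\exp\Big(\frac c2\sum_{I\subset J,\ |I|\ge2}(-1)^{|I|}\Lambda_I\Big).$$
A loop meeting $N$ slits contributes $\max(N-1,0)$ to the sum. So for sets $J,J'$ of slits on $(-1,1)$,
$$w(J\cup\theta J')=w(J)\,w(J')\,e^{(c/2)\Lambda(J,\theta J')}.$$
By Lemma 3, this kernel is PSD.

For a set $J$ of $N$ slits, write each factor of $w$ as $1+(e^{\pm c\Lambda_I/2}-1)$ and expand. The alternating sum $\sum_{J'\subset J}(-1)^{N-|J'|}w(J')$ retains exactly the families of subsets $I$ that cover $J$. By (9), only partitions contribute at leading order. The sum therefore equals $(-1)^N\prod_jt_j\,(\mathcal T+o(1))$, where
$$\mathcal T(z_1,\dots,z_N)=\sum_{\sigma}\Big(\frac c2\Big)^{\#\text{cycles of }\sigma}\prod_{j}(z_j-z_{\sigma(j)})^{-2}\tag{10}$$
and $\sigma$ runs over the permutations without fixed points.

Take such alternating sums in both arguments of the kernel and let the slits shrink. It follows that
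$$\mathcal G(\mathbf x,\mathbf y)=\prod_jy_j^{-4}\;\mathcal T(x_1,\dots,x_p,1/y_1,\dots,1/y_q)$$
is a PSD kernel on finite tuples, of all lengths, of distinct nonzero points of $(-1,1)$.

Let $\Omega$ be the Virasoro vacuum vector of central charge $c$, and let $T(z)=\sum_nL_nz^{-n-2}$. By [21, Theorem 2.3], the correlation $\langle\Omega,T(z_1)\cdots T(z_N)\Omega\rangle$ is the expansion of (10) in $|z_1|>\dots>|z_N|$. With $L_n^\dagger=L_{-n}$ we have $T(y)^\dagger=y^{-4}T(1/y)$. So the Laurent coefficients of $\mathcal G$ in the region $1>|x_1|>\dots>|x_p|$, $1>|y_1|>\dots>|y_q|$ are the inner products
$$\langle L_{m_1}\cdots L_{m_q}\Omega,\ L_{n_1}\cdots L_{n_p}\Omega\rangle .\tag{11}$$

Put $\Pi(\mathbf x)=\prod_{i<j}(x_i-x_j)^4$. By (10), the kernel $\Pi(\mathbf x)\Pi(\mathbf y)\mathcal G(\mathbf x,\mathbf y)$ is analytic near the origin, and it is PSD at real points. Taking limits of finite differences shows that its Taylor coefficients form a PSD matrix.

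Since $\Pi$ is homogeneous, each Laurent coefficient of a quotient $\psi/\Pi$ is a fixed finite real combination of the Taylor coefficients of $\psi$. Hence (11) is PSD. The irreducible vacuum representation of central charge $c$ is therefore unitary.

The theorem of Friedan, Qiu and Shenker [13] states that a unitary highest-weight representation has $c\ge1$ or $c=1-6/(m(m+1))$ for an integer $m\ge2$. Solving (1) for $\kappa$ proves Theorem 2(a). ∎

**Conclusion.** Table I lists the first values that survive Theorem 2(a).

*Table I. Allowed parameters. For closed lines and perimeters, only the column $m=2$ is compatible with the Markov property.*

| $m$ | 2 | 3 | 4 | 5 | $\infty$ |
|---|---|---|---|---|---|
| $c$ | 0 | 1/2 | 7/10 | 4/5 | 1 |
| $\kappa\ge4$ | 6 | 16/3 | 5 | 24/5 | 4 |
| $\kappa\le4$ | 8/3 | 3 | 16/5 | 10/3 | 4 |

On any interval of $H$ where the lines are SLE in the bulk and $\kappa$ is continuous, $\kappa$ must be constant. The interpolations proposed in [1–3] therefore cannot describe bulk SLE limits. For example, the winding-angle estimates $2.76$, $2.94$ and $3.14$ of [1] fall in gaps of Table I. The conjectured dimension $d_f=3/2-H/3$ of [3] would give $\kappa=4-8H/3$, which is allowed only at $H=-3/(2m)$.

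Theorem 1 also shows why the Gaussian free field is exceptional. Its logarithmic kernel has no mixed terms $z^j\bar z^k$, so the argument at (5) fails at $H=0$. For $-1<H<0$, lines that screen cannot interact at all.

Several points are not settled here.

- We assume subsequential convergence, and we do not treat periodic landscapes or $H\ge0$.
- Accessible perimeters are covered through the joint law of two of them, whereas one spanning line suffices.
- Condition (2) is stronger than mere absolute continuity.
- We do not decide for which $H$ the independent alternative of Theorem 1 occurs. The extended Harris criterion [22] predicts it only for $H\le-3/4$.
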